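\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\PP}{\mathcal P}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}

\begin{document}

\title[Moderate deviations under optimal stabilization]
{Process level moderate deviations under an optimal stabilization condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eichelsbacher and Schreiber proved a process level moderate deviation principle
(MDP) for bounded, exponentially stabilizing functionals of a Poisson process on
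$\R^d$. They assumed in addition that the log-Laplace functional converges, and
left open whether this assumption is needed. We show that it is not, and that
boundedness and exponential stabilization can be replaced by the single
condition $\E R^{d/2}<\infty$ on the radius of stabilization $R$. The MDP holds
at level 3 and at level 2, on every scale between the central limit theorem and
the law of large numbers. The condition is optimal: every distribution with an
infinite moment of order $d/2$ dominates the radius of a $\{0,1\}$-valued
functional for which both principles fail on all these scales.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Terminology}
Let $\Sigma$ be the space of simple, locally finite point configurations in
$\R^d$, and let $\PP$ be a homogeneous Poisson process of intensity $\tau>0$,
with law $\Pi$. The points may carry i.i.d.\ marks from a Polish space, which we
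suppress in the notation. A point added to $\PP$ receives an independent mark.
We write $B_r(x)$ for the closed Euclidean ball, $\theta_x$ for the shift
$y\mapsto y-x$, and $\bar U:=U-\E U$ for the centered version of a random
object $U$.

Throughout, $\xi(x,\sigma)$ is a measurable, translation invariant, real-valued
functional defined for $x\in\sigma\in\Sigma$. It need not be bounded. Its
\emph{radius of stabilization} $R(x,\sigma)\in\{1,2,\dots,\infty\}$ is the least
integer $r\ge1$ such that $\xi(x,\sigma')=\xi(x,\sigma)$ for all
$\sigma'\in\Sigma$ which coincide with $\sigma$ on $B_r(x)$. As usual, the
radius is taken to be measurable. The event $\{R(x,\sigma)\le r\}$ is determined
by $\sigma\cap B_r(x)$, and on this event $\xi(x,\sigma)$ equals
$$\xi_r(x,\sigma):=\xi(x,\sigma\cap B_r(x)).$$
Put $R:=R(0,\PP\cup\{0\})$. Our only hypothesis is the moment condition

\medskip
{\bf (M)}\qquad $\E R^{d/2}<\infty$, \ or equivalently \
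$\sum_{k\ge0}2^{kd/2}\,\Prob(R>2^k)<\infty$.
\medskip

\noindent
It is much weaker than the exponential stabilization assumed in \cite{ES}:

\medskip
{\bf (E)}\qquad $\Prob(R>r)\le e^{-cr}$ for some $c>0$ and all large $r$.
\medskip

Let $\hat\Sigma$ be the space of configurations from $\Sigma$ with a real label
attached to each point. Giving each $x\in\sigma$ the label $\xi(x,\sigma)$
produces $\xi[\sigma]\in\hat\Sigma$. The $\sigma$-fields on $\Sigma$ and
$\hat\Sigma$ generated by the part of the configuration in $D\subseteq\R^d$ are
denoted by $\FF_D$ and $\hat\FF_D$. A function is \emph{local} if it is
measurable for one of these with $D$ bounded. The bounded local functions form
the spaces $B_{loc}(\Sigma)$ and $B_{loc}(\hat\Sigma)$. We regard the first as
the subspace of the second consisting of the functions which ignore the labels.

Let $\MM_0(\Sigma)$ be the space of translation invariant set functions on the
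local events whose restriction to each $\FF_D$, $D$ bounded, is a finite signed
measure of total mass zero. Define $\MM_0(\hat\Sigma)$ in the same way. We equip
it with the topology and the $\sigma$-field generated by the integrals
$\hat\Theta\mapsto\langle\hat\Phi,\hat\Theta\rangle$,
$\hat\Phi\in B_{loc}(\hat\Sigma)$.

Let $Q_\la:=[-\la^{1/d}/2,\la^{1/d}/2)^d$. Write $\Per_\la\sigma$ for the
periodic extension of $\sigma\cap Q_\la$, and put $\PP_\la:=\Per_\la\PP$. The
\emph{empirical point field} is
$$\Psi^\xi_\la:=\frac1\la\int_{Q_\la}\delta_{\xi[\theta_x\PP_\la]}\,dx .$$
By periodicity, $\bar\Psi^\xi_\la$ takes values in $\MM_0(\hat\Sigma)$.
Following \cite{ES}, the \emph{specific information} of
$\Theta\in\MM_0(\Sigma)$ is
\begin{equation}\label{info}
 I(\Theta|\Pi):=\lim_{\la\to\infty}\frac{I_\la(\Theta)}{\la},\qquad
 I_\la(\Theta):=\frac12\int\rho_\la^2\,d\Pi .
\end{equation}
Here $\rho_\la$ is the density of $\Theta$ with respect to $\Pi$ on
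$\FF_{Q_\la}$, and $I_\la(\Theta):=\infty$ if there is no density. When
$I(\Theta|\Pi)<\infty$, we define the labelled version $\xi[\Theta]$ by
\begin{equation}\label{push}
 \langle\hat\Phi,\xi[\Theta]\rangle:=\lim_{r\to\infty}
 \langle\hat\Phi_r,\Theta\rangle,\qquad
 \hat\Phi_r(\sigma):=\hat\Phi(\xi_r[\sigma]).
\end{equation}
A limit is needed because $\Theta$ only integrates local functions. We show in
Section \ref{secinfo} that, under {\bf (M)}, these limits exist and
$\Theta\mapsto\xi[\Theta]$ is an injection into $\MM_0(\hat\Sigma)$.

\subsection{Process level moderate deviation principles}
A \emph{moderate scale} is a family $(\alpha_\la)$ with $\alpha_\la\to\infty$
and $\alpha_\la\la^{-1/2}\to0$. Random elements $\zeta_\la$ satisfy the MDP with
speed $\alpha_\la^2$ and good rate function $J\ge0$ if the level sets
$\{J\le L\}$ are compact and, for all measurable $\Gamma$,
\begin{align*}
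 -\inf_{\operatorname{int}\Gamma}J
 &\le\liminf_{\la\to\infty}\alpha_\la^{-2}\log\Prob(\zeta_\la\in\Gamma)\\
 &\le\limsup_{\la\to\infty}\alpha_\la^{-2}\log\Prob(\zeta_\la\in\Gamma)
 \le-\inf_{\operatorname{cl}\Gamma}J .
\end{align*}
Most of our work goes into the following statement, which is proved in Section
\ref{seclap}.

\begin{proposition}\label{P1}
Assume {\bf (M)}. For each $\hat\Phi\in B_{loc}(\hat\Sigma)$ the limit
$V[\hat\Phi]:=\lim_{\la}\la\Var\langle\hat\Phi,\Psi^\xi_\la\rangle$ exists and
is finite, and for every moderate scale
\begin{equation}\tag{L}
 \lim_{\la\to\infty}\frac1{\alpha_\la^2}\log\E\exp\big(\alpha_\la\la^{1/2}
 \langle\hat\Phi,\bar\Psi^\xi_\la\rangle\big)=\frac12V[\hat\Phi].
\end{equation}
Moreover, $V[\hat\Phi^{(n)}]\to0$ whenever the functions $\hat\Phi^{(n)}$ are
uniformly bounded, are $\hat\FF_D$-measurable for one bounded set $D$, and tend
to $0$ pointwise.
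\end{proposition}

This leads to our main result.

\begin{theorem}\label{T1}
Assume {\bf (M)}. For every moderate scale, the family
$\alpha_\la^{-1}\la^{1/2}\bar\Psi^\xi_\la$ satisfies the MDP on
$\MM_0(\hat\Sigma)$ with speed $\alpha_\la^2$ and good rate function
$$I^\xi(\hat\Theta):=\begin{cases}
 I(\Theta|\Pi)&\text{if }\hat\Theta=\xi[\Theta]\text{ with }I(\Theta|\Pi)<\infty,\\
 +\infty&\text{otherwise.}\end{cases}$$
\end{theorem}

Eichelsbacher and Schreiber \cite[Theorem 1]{ES} reach this conclusion for
bounded $\xi$ satisfying {\bf (E)}, with (L) as a further hypothesis. They leave
open whether (L) follows from the other two assumptions, and Proposition
\ref{P1} shows that it does. Limits of the type (L) were obtained on all
moderate scales by Baryshnikov, Eichelsbacher, Schreiber and Yukich \cite{BESY}
for packing, birth-growth, germ-grain and nearest neighbor models, by analysing
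Gibbs modifications of these models. General stabilizing functionals were
treated by Eichelsbacher, Rai\v c and Schreiber \cite{ERS}. Their cumulant
method requires control of all moments of the radius and reaches only part of
the moderate scales. Both papers work at levels 1 and 2. They allow
inhomogeneous input without periodization, and \cite{ERS} covers sums of
unbounded scores. We do not pursue those extensions.

There are related results for finitary codings of i.i.d.\ fields on $\Z^d$,
where the coding radius plays the role of $R$. Chazottes, Gallo and Takahashi
\cite{CGT} prove Gaussian concentration when $\E R^{2d}<\infty$, and when
$\E R^d<\infty$ under a structural assumption. They treat general observables
with bounded differences. For sums, Lemma \ref{Lexp} below needs only the moment
of order $d/2$. Central limit theorems under tail conditions on the coding
radius are given by Brice\~no, Kosloff and Paviato \cite{BKP}. The exponent
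$d/2$ is known from a different question: finitary maps with this moment between
i.i.d.\ fields of equal entropy preserve the informational variance. This is due
to Harvey and Peres \cite{HP} for $d=1$ and to Gabor \cite{Ga} in general.

\subsection{Empirical measure level moderate deviation principles}
Consider the empirical measure
$$Z^\xi_\la:=\frac1\la\sum_{x\in\PP\cap Q_\la}\delta_{\xi(x,\PP_\la)} .$$
Let $\MM(\R)$ be the space of finite signed measures on $\R$. We give it the
topology and the $\sigma$-field generated by the integrals of the functions in
$B(\R)$, the space of all bounded Borel functions.

\begin{proposition}\label{P2}
Assume {\bf (M)}. For each $f\in B(\R)$ the limit
$V_f:=\lim_\la\la\Var\langle f,Z^\xi_\la\rangle$ exists and is finite, and for
every moderate scale
\begin{equation}\tag{L$'$}
 \lim_{\la\to\infty}\frac1{\alpha_\la^2}\log\E\exp\big(\alpha_\la\la^{1/2}
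 \langle f,\bar Z^\xi_\la\rangle\big)=\frac12V_f .
\end{equation}
Moreover, $V_{f_n}\to0$ whenever the $f_n$ are uniformly bounded and tend to $0$
pointwise.
\end{proposition}

\begin{theorem}\label{T2}
Assume {\bf (M)}. For every moderate scale, the family
$\alpha_\la^{-1}\la^{1/2}\bar Z^\xi_\la$ satisfies the MDP on $\MM(\R)$ with
speed $\alpha_\la^2$ and good rate function
$$J^\xi(\gamma):=\sup_{f\in B(\R)}
 \big(\langle f,\gamma\rangle-\tfrac12V_f\big).$$
\end{theorem}

The corresponding result \cite[Theorem 2]{ES} assumes {\bf (E)} and (L$'$), and
uses the coarser topology generated by the bounded continuous functions.

\subsection{Optimality of the moment condition}
No weaker bound on the tail of $R$ suffices for either theorem.

\begin{theorem}\label{T3}
Let $T$ be a random variable with values in $\{1,2,\dots\}$ and
$\E T^{d/2}=\infty$. There is a $\{0,1\}$-valued functional $\xi$ of unmarked
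configurations, with $\Prob(R>r)\le\Prob(T>r)$ for all $r$, which has the
following property. For every moderate scale, neither
$\alpha_\la^{-1}\la^{1/2}\bar\Psi^\xi_\la$ nor
$\alpha_\la^{-1}\la^{1/2}\bar Z^\xi_\la$ satisfies an MDP with speed
$\alpha_\la^2$ and a good rate function.
\end{theorem}

Thus the MDP holds for all functionals whose radius is stochastically dominated
by $T$ if and only if $\E T^{d/2}<\infty$.

\section{Examples}

\subsection{Exponentially stabilizing functionals}
Theorems \ref{T1} and \ref{T2} apply to every functional satisfying {\bf (E)},
with nothing further to check. Besides the four families in
\cite[Section 2]{ES}, these include the volume and the number of faces of the
Voronoi cell of $x$, the total length of the edges at $x$ in the $k$-nearest
neighbor graph, and the degree of $x$ in the sphere of influence graph. See
\cite{PY,BY,ERS} for the stabilization of these structures.

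\subsection{The on-line nearest neighbor graph}
Give the points independent arrival times, uniform on $[0,1]$. Let
$\xi(x,\sigma)$ be the distance from $x$ to the nearest point which arrived
earlier, or $0$ if there is none. For an integer $r\ge1$, almost surely $R\le r$
if and only if $B_r(0)$ contains a point which arrived before the origin. Hence
$$\Prob(R>r)=\int_0^1e^{-s\tau|B_r(0)|}\,ds\sim\frac1{\tau|B_1(0)|\,r^d}.$$
So {\bf (E)} fails, and even $\E R^d=\infty$, but {\bf (M)} holds in every
dimension. Theorem \ref{T2} gives the MDP for the empirical distribution of the
edge lengths, whose Gaussian fluctuations were studied by Penrose \cite{Pe}.
Theorem \ref{T1} gives its process level version.

\section{Proof of Theorem \ref{T1}}
As in \cite{ES}, we use the following case of the projective limit theorem
\cite[Corollary 4.6.11]{DZ}. Let $\zeta_\la$ be random linear forms on a real
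vector space $\mathcal W$. Suppose that
$\alpha_\la^{-2}\log\E\exp(\alpha_\la^2\langle w,\zeta_\la\rangle)\to V(w)/2$
for all $w\in\mathcal W$, where $V$ is a finite quadratic form. Then $\zeta_\la$
satisfies the MDP in the algebraic dual $\mathcal W'$, with the topology and
$\sigma$-field generated by $\mathcal W$, and the good rate function is
\begin{equation}\label{legendre}
 J(\zeta)=\sup_{w\in\mathcal W}\big(\langle w,\zeta\rangle-\tfrac12V(w)\big).
\end{equation}
Optimizing over the multiples of each $w$ shows that, for $0\le L<\infty$,
\begin{equation}\label{dual}
 J(\zeta)\le L\quad\Longleftrightarrow\quad
 \langle w,\zeta\rangle^2\le2L\,V(w)\ \text{ for all }w\in\mathcal W .
\end{equation}

By Proposition \ref{P1}, this applies to $\mathcal W=B_{loc}(\hat\Sigma)$ and
$\zeta_\la=\alpha_\la^{-1}\la^{1/2}\bar\Psi^\xi_\la$. By Theorem \ref{T4} below,
$J$ equals $I^\xi$ on $\MM_0(\hat\Sigma)$ and is infinite elsewhere. It remains
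to pass to this subspace, in which $\zeta_\la$ takes its values.

Let $\Gamma\subseteq\MM_0(\hat\Sigma)$ be measurable. Each interior point of
$\Gamma$ lies in an open cylinder of $\mathcal W'$ whose trace on
$\MM_0(\hat\Sigma)$ is contained in $\Gamma$. This gives the lower bound. If
$L<\inf_{\operatorname{cl}\Gamma}J$, then the compact set $\{J\le L\}$ lies in
$\MM_0(\hat\Sigma)\setminus\operatorname{cl}\Gamma$. It is therefore covered by
finitely many open cylinders which miss $\Gamma$. The upper bound in
$\mathcal W'$, applied to the complement of their union, gives
$\limsup\alpha_\la^{-2}\log\Prob(\zeta_\la\in\Gamma)\le-L$. \qed

\section{Proof of Theorem \ref{T2}}
By Proposition \ref{P2}, the projective limit theorem applies with
$\mathcal W=B(\R)$. Let $\gamma\in\mathcal W'$ have finite rate. By \eqref{dual}
and the last assertion of Proposition \ref{P2}, $\gamma$ is continuous under
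bounded pointwise convergence. Hence $D\mapsto\langle\mathbf 1_D,\gamma\rangle$
is a finite signed measure. Approximation by simple functions shows that this
measure represents $\gamma$. The rate function is therefore infinite outside
$\MM(\R)$, and we pass to this subspace as in the preceding proof. \qed

\section{Proof of Theorem \ref{T3}}
We construct a functional whose sum changes by much more than $\la t$ when the
intensity is multiplied by $1+t$.

\emph{Construction.} Put $\tau_1:=\tau|B_1(0)|$ and, for $k\ge1$,
$$w_k:=\tau_1e^{-\tau_1}\,\Prob(2^k\le T<2^{k+1}),\qquad
 \nu_k:=\tau_1(2^{kd}-1).$$
Then $\sum_kw_k2^{kd/2}=\infty$. Given disjoint intervals $D_k\subseteq(0,1]$,
say that $x\in\sigma$ has \emph{type} $k$ if $B_1(x)$ contains exactly one other
point of $\sigma$, and the distance of that point from $x$ lies in $D_k$. Since
$\sum_kw_k\le\tau_1e^{-\tau_1}$, we can choose the intervals so that the origin
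has type $k$ in $\PP\cup\{0\}$ with probability $w_k$. Let $\xi(x,\sigma):=1$ if
$x$ has some type $k$ and
$$\sigma\big(B_{2^k}(x)\setminus B_1(x)\big)>\nu_k,$$
and let $\xi(x,\sigma):=0$ otherwise. The radius is at most $2^k$ at points of
type $k$, and it is $1$ at points without a type. So
$\Prob(R>r)\le\sum_{2^k>r}w_k\le\Prob(T>r)$ for $r\ge1$, as required.

Let $H_\la(\sigma):=\sum_{x\in\sigma\cap Q_\la}\xi(x,\Per_\la\sigma)$, and let
$H^m_\la$ be the part of this sum coming from types $k\le m$. A cube $C$ of
diameter $1$ contains at most two points which have a type. Hence a unit ball
contains at most $c_d$ such points, with $c_d$ depending only on $d$. Let
$\hat\Phi$ be $|C|^{-1}$ times the minimum of $2$ and the number of points in
$C$ with label $1$. Then $\hat\Phi\in B_{loc}(\hat\Sigma)$ and
\begin{equation}\label{Hrep}
 H_\la(\PP)=\la\langle\hat\Phi,\Psi^\xi_\la\rangle
 =\la\langle\mathbf 1_{\{1\}},Z^\xi_\la\rangle .
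\end{equation}

\emph{Raising the intensity.} Fix a moderate scale and put
$t:=\alpha_\la\la^{-1/2}$. Let $\PP':=\PP\cup\PP''$, where $\PP''$ is an
independent Poisson process of intensity $\tau t$. Fix $m$ and let $\la$ be
large. By the Mecke formula, the mean of $H^m_\la$ at intensity $u\tau$ is
$\la h_m(u)$, where
$$h_m(u)=\tau u^2e^{-(u-1)\tau_1}\sum_{k\le m}w_k\,
 \Prob\big(\Po(u\nu_k)>\nu_k\big).$$
For integers $j\ge0$ we have $\frac d{d\nu}\Prob(\Po(\nu)>j)=\Prob(\Po(\nu)=j)$.
Stirling's formula then gives a constant $c>0$, independent of $m$, such that
$$h_m'(1)\ge\tau\sum_{k\le m}w_k\big(c\,2^{kd/2}-\tau_1\big).$$
The right side tends to infinity with $m$.

The variable $H^m_\la$ is a sum of $O(\la)$ bounded contributions of unit cubes,
each independent of all but a bounded number of the others. At both intensities
its variance is therefore $O(\la)=o(\la^2t^2)$. It follows that
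$(H^m_\la(\PP')-H^m_\la(\PP))/(\la t)\to h_m'(1)$ in probability.

A point of type $k>m$ with label $1$ keeps its type and its label when points
are added at distance greater than $1$ from it. So $H_\la-H^m_\la$ decreases by
at most $c_d\PP''(Q_\la)$ when $\PP$ is replaced by $\PP'$. Also,
$\PP''(Q_\la)/(\la t)\to\tau$ in probability. Since $m$ is arbitrary,
\begin{equation}\label{blow}
 \frac{H_\la(\PP')-H_\la(\PP)}{\la t}\longrightarrow\infty
 \quad\text{in probability.}
\end{equation}

\emph{Conclusion.} Suppose that one of the two families satisfies an MDP with a
good rate function. A continuous linear functional is bounded on the compact
level set of height $\tau+2$. By \eqref{Hrep} and the upper bound, there is
therefore a constant $K$ such that
$$G_\la:=\{\sigma:|H_\la(\sigma)-\E H_\la(\PP)|\ge K\la t\}$$
satisfies $\Prob(\PP\in G_\la)\le e^{-(\tau+1)\alpha_\la^2}$ for large $\la$. On
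$\FF_{Q_\la}$, the law of $\PP'$ has density
$(1+t)^{\sigma(Q_\la)}e^{-\tau\la t}$ with respect to $\Pi$. The second moment of
this density is $e^{\tau\la t^2}=e^{\tau\alpha_\la^2}$. By the Cauchy--Schwarz
inequality, $\Prob(\PP'\in G_\la)\le e^{-\alpha_\la^2/2}$. Thus
$|H_\la(\PP')-H_\la(\PP)|\le2K\la t$ with probability tending to one, which
contradicts \eqref{blow}. \qed

\section{Properties of the log-Laplace functional}\label{seclap}
Here we prove Propositions \ref{P1} and \ref{P2}. Stabilization is used only to
enclose each summand between two local functions with nearly equal means. We
first bound variances, then pass to exponential moments by induction over
scales, and finally identify the limit by Bernstein's block method. Recursions
over scales for log-Laplace transforms, based on H\"older's inequality, were
used by Tsirelson \cite{Ts} for a different class of random fields.

\subsection{A variance bound}
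Let $(\omega_z)_{z\in\Z^d}$ be i.i.d., and let $N_z=N(\omega_z)\ge0$ satisfy
$\kappa:=\log\E e^{N_0}<\infty$. Fix numbers $p_k\ge0$, $k\ge0$, with
\begin{equation}\label{sum}
 \sum_{k\ge0}2^{kd/2}p_k<\infty .
\end{equation}
Let $\KK$ be the class of families $Y=(Y_z)_{z\in\Z^d}$ of measurable functions
of $\omega$ which admit \emph{brackets} $Y^{k,\pm}_z$, $k\ge0$, as follows. The
variables $Y_z^{k,\pm}$ depend only on those $\omega_y$ with
$|y-z|_\infty\le2^k$, and
\begin{gather*}
 -N_z\le Y^{k,-}_z\le Y^{k+1,-}_z\le Y_z\le Y^{k+1,+}_z\le Y^{k,+}_z\le N_z,\\
 \E\big(Y^{k,+}_z-Y^{k,-}_z\big)\le p_k .
\end{gather*}
No stationarity is required. If $Y\in\KK$, then $-Y\in\KK$. Moreover, each of
the families $Y^{m,\pm}$ belongs to $\KK$: use the brackets of $Y$ for $k<m$ and
the family itself for $k\ge m$. For finite $W\subseteq\Z^d$ put
$Y(W):=\sum_{z\in W}Y_z$.

\begin{lemma}\label{Lvar}
There is $v<\infty$ such that $\Var Y(W)\le v|W|$ for all $Y\in\KK$ and all
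finite $W$. For each $\varepsilon>0$ there is $\delta>0$ such that
$\Var Y(W)\le\varepsilon|W|$ if in addition $\sup_z\E Y_z^2\le\delta$.
\end{lemma}

\begin{proof}
Let $v_n$ be the supremum of $\Var Y(W)/|W|$ over $Y\in\KK$ and $1\le|W|\le n$.
It is finite, being at most $n\E N_0^2$. Fix such $Y$ and $W$. For $z\in W$ and
$k\ge0$, the shell
$$W_k(z):=\{y\in W:\ 2^{k+1}<|y-z|_\infty\le2^{k+2}\}$$
has at most $m_k:=(2^{k+3}+1)^d$ elements. For the given $k$ write
$$L:=Y^{k,-},\qquad G:=Y-L,\qquad U:=Y^{k,+}-Y^{k,-},$$
so that $0\le G_z\le U_z$. The pair $(L_z,U_z)$ is independent of the family
$(L_y,U_y)_{y\in W_k(z)}$. For $y\in W_k(z)$ we thus have $\Cov(L_z,L_y)=0$ and
$$\Cov(G_z,G_y)\le\E[U_zU_y]\le p_k^2 .$$
In the mixed terms we sum over the shell before taking absolute values. Since
$L\in\KK$,
\begin{align*}
 \Cov\big(G_z,L(W_k(z))\big)&\le\E\big[U_z\,|\bar L(W_k(z))|\big]\\
 &=\E U_z\cdot\E|\bar L(W_k(z))|\le p_k\sqrt{m_kv_n}.
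\end{align*}
The relation $y\in W_k(z)$ is symmetric in $y,z\in W$, so
$$\sum_{z\in W}\sum_{y\in W_k(z)}\Cov(Y_z,Y_y)
 \le|W|\big(m_kp_k^2+2p_k\sqrt{m_kv_n}\big).$$
Put $\Delta_j:=\sum_{k\ge j}\sqrt{m_k}\,p_k$. By \eqref{sum}, $\Delta_j$ is
finite and tends to $0$. Sum the last bound over $k\ge j$, and treat the pairs
with $|y-z|_\infty\le2^{j+1}$ by the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{varrec}
 \frac{\Var Y(W)}{|W|}\le m_j\sup_z\E Y_z^2+\Delta_j^2+2\Delta_j\sqrt{v_n}.
\end{equation}
With $j=0$ we get $v_n\le m_0\E N_0^2+\Delta_0^2+2\Delta_0\sqrt{v_n}$. Hence
$v:=\sup_nv_n$ is finite. For the second assertion, replace $v_n$ by $v$ in
\eqref{varrec}, and choose first $j$ large and then $\delta$ small.
\end{proof}

\subsection{A Gaussian bound}

\begin{lemma}\label{Lexp}
There is $A<\infty$ such that $\log\E e^{t\bar Y(W)}\le At^2|W|$ for all
$Y\in\KK$, all finite $W$ and all $|t|\le1$.
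\end{lemma}

\begin{proof}
Let $\psi(t)$ be the supremum of $|W|^{-1}\log\E e^{t\bar Y(W)}$ over $Y\in\KK$
and finite nonempty $W$. This function is nonnegative and even. From
$\bar Y_z\le N_z+\E N_0$ and Jensen's inequality,
\begin{equation}\label{triv}
 \psi(t)\le2\kappa t,\qquad 0\le t\le1 .
\end{equation}
Put $c:=3^d$, $K:=8c$ and $\beta:=cK$. We claim that for $t>0$ and $k\ge0$,
\begin{equation}\label{rec}
 \psi(t)\le tp_k+\frac{cv}2t^2+\frac{\psi(\beta t)}{2\beta^2}
 \qquad\text{whenever}\quad2^{kd}\psi(\beta t)\le1 .
\end{equation}

For $i\in\Z^d$ let $W_i:=W\cap(2^ki+[0,2^k)^d)$ and $S_i:=\bar Y^{k,+}(W_i)$.
Then $\bar Y(W)\le p_k|W|+\sum_iS_i$. The $S_i$ with $i$ in a fixed residue
class modulo $3\Z^d$ are independent. H\"older's inequality over the $c$ classes
yields
\begin{equation}\label{holder}
 \log\E e^{t\bar Y(W)}\le tp_k|W|+\frac1c\sum_i\log\E e^{ctS_i}.
\end{equation}
For real $u$, comparison of power series gives
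$$e^u-1-u-\frac{u^2}2\le K^{-3}\big(e^{K|u|}-1-K|u|\big)
 \le K^{-3}\big(e^{Ku}+e^{-Ku}-2\big).$$
We apply this with $u=ctS_i$. Since $Y^{k,+}\in\KK$, we have
$\E S_i^2\le v|W_i|$. Since also $|W_i|\psi(\beta t)\le1$,
$$\E e^{\pm\beta tS_i}-1\le e^{|W_i|\psi(\beta t)}-1\le2|W_i|\psi(\beta t).$$
Therefore
$$\log\E e^{ctS_i}\le|W_i|\Big(\frac{c^2v}2t^2+4K^{-3}\psi(\beta t)\Big).$$
Insert this into \eqref{holder}. As $4/(cK^3)=1/(2\beta^2)$, we obtain
\eqref{rec}.

Now let $q:=\sup_k2^{kd/2}p_k$, and choose $A\ge1$ so large that
$$\sqrt A\ge2\kappa\beta\qquad\text{and}\qquad
 2^{d/2}q\beta\sqrt A+\frac{cv}2\le\frac A2 .$$
Put $t_0:=1/(\beta\sqrt A)$. By \eqref{triv}, $\psi(t)\le At^2$ on $[t_0,1]$.
Suppose that $0<t<t_0$, so that $\beta t<1$, and that
$\psi(\beta t)\le A\beta^2t^2$. Let $k\ge0$ be the largest integer with
$2^{kd}A\beta^2t^2\le1$. Then $p_k\le q2^{-kd/2}\le2^{d/2}q\beta\sqrt A\,t$, and
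\eqref{rec} gives
$$\psi(t)\le\Big(2^{d/2}q\beta\sqrt A+\frac{cv}2+\frac A2\Big)t^2\le At^2 .$$
By induction on $n$, the bound holds on $[t_0\beta^{-n},1]$ for every $n$.
\end{proof}

\subsection{Additive functionals}
By an \emph{additive functional} we mean a map
$$X(D,\sigma)=\int_D\varphi(\theta_x\sigma)\,dx
 +\sum_{x\in\sigma\cap D}g(x,\sigma),$$
defined for bounded Borel $D$ and $\sigma\in\Sigma$, where $\varphi$ and $g$ are
bounded and measurable and $g$ is translation invariant. It has \emph{range} $r$
if $\varphi(\sigma)$ depends only on $\sigma\cap B_r(0)$ and $g(x,\sigma)$ only
on $\sigma\cap B_r(x)$. We abbreviate $X(D):=X(D,\PP)$ and $C_z:=z+[0,1)^d$.

Let $a>0$ and let $p=(p_k)$ satisfy \eqref{sum}. Call $X$ \emph{admissible with
data} $(a,p)$ if there are additive functionals $X^{k,\pm}$ of range $2^k$,
$k\ge0$, such that
\begin{gather*}
 X^{k,-}\le X^{k+1,-}\le X\le X^{k+1,+}\le X^{k,+},\\
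 |X^{k,\pm}(D,\sigma)|\le a\big(|D|+\sigma(D)\big)
\end{gather*}
for all $D$ and all $\sigma\in\Sigma$, and
$\E[X^{k,+}(C_0)-X^{k,-}(C_0)]\le p_k$. The admissible functionals form a vector
space, and the $X^{k,\pm}$ are admissible with the same data as $X$.

Take $\omega_z:=\theta_z(\PP\cap C_z)$ and $N_z:=a(1+\PP(C_z))$. For every Borel
set $D$, the family $(X(D\cap C_z))_z$ then belongs to $\KK$. Let $n(D)$ be the
number of cells $C_z$ which meet a bounded set $D$. Lemma \ref{Lexp} gives
\begin{equation}\label{gauss}
 \log\E e^{t\bar X^{k,\pm}(D)}\le At^2n(D),\qquad|t|\le1,
\end{equation}
with $A$ independent of $k$ and $D$. For integers $b\ge1$ define seminorms by
$\|X\|_b^2:=b^{-d}\Var X([0,b)^d)$.

\begin{lemma}\label{LV}
{\rm(a)} If the $X_n$ are admissible with the same data and $X_n(C_0)\to0$ in
probability, then $\sup_b\|X_n\|_b\to0$.

{\rm(b)} For admissible $X$, the limit $V(X):=\lim_b\|X\|_b^2$ exists and is
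finite. Moreover, $\|X^{k,\pm}\|_b^2\to V(X)$ as $\min(k,b)\to\infty$.
\end{lemma}

\begin{proof}
Since $|X_n(C_0)|\le N_0$, the convergence in (a) also holds in $L^2$. Now use
stationarity and the second assertion of Lemma \ref{Lvar}.

For a functional of finite range, $\|X\|_b^2$ converges to the finite sum
$\sum_z\Cov(X(C_0),X(C_z))$. In general the differences $X-X^{k,\pm}$ are
admissible with data $(2a,2p)$, and (a) gives
$\sup_b\|X-X^{k,\pm}\|_b\to0$ as $k\to\infty$. Both claims in (b) follow.
\end{proof}

\begin{lemma}\label{Llim}
Let $X$ be admissible, $\mu:=\E X(C_0)$ and $X_\la:=X(Q_\la,\PP_\la)$. If
$t=t_\la>0$ satisfies $t\to0$ and $\liminf\la t^2>0$, then
$$\lim_{\la\to\infty}\frac1{\la t^2}\log\E e^{t(X_\la-\la\mu)}=\frac12V(X).$$
\end{lemma}

\begin{proof}
\emph{Choice of scales.} We choose $r=2^k$ and a multiple $b$ of $r$, both
depending on $\la$, such that
\begin{equation}\label{scales}
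 k\to\infty,\qquad p_k/t\to0,\qquad b/r\to\infty,\qquad b^dt^2\to0 .
\end{equation}
To see that this is possible, fix $\varepsilon>0$ and take the largest $k$ with
$2^{kd/2}t\le\varepsilon$. Then $k\to\infty$, and
$p_k/t\le2^{d/2}\varepsilon^{-1}2^{kd/2}p_k\to0$ by \eqref{sum}. Now let
$\varepsilon\to0$ sufficiently slowly, and then let $b/r\to\infty$ sufficiently
slowly. Note that \eqref{scales} implies $b^d=o(\la)$.

\emph{Reduction to finite range.} Consider the projection of $\R^d$ onto the
torus $\R^d/\la^{1/d}\Z^d$. On a set which projects injectively, $\PP_\la$ has
the same law as $\PP$. Its restrictions to sets with disjoint projections are
independent. In particular, for large $\la$, the variable
$X^{k,\pm}(D,\PP_\la)$ has the law of $X^{k,\pm}(D)$ whenever $D$ lies in a cube
of side $r$. By additivity, $X^{k,\pm}_\la:=X^{k,\pm}(Q_\la,\PP_\la)$ has mean
$\la\E X^{k,\pm}(C_0)$. The brackets are valid for every configuration, so
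$$\bar X^{k,-}_\la-\la p_k\le X_\la-\la\mu\le\bar X^{k,+}_\la+\la p_k .$$
Since $t\la p_k=o(\la t^2)$, it suffices to prove the assertion with
$\bar X^{k,\pm}_\la$ in place of $X_\la-\la\mu$. Fix one of the two signs.

\emph{Blocks.} The cubes $(b+2r)i+[-r,b+r)^d$, $i\in\Z^d$, tile $\R^d$. For each
of them contained in $Q_\la$, call $(b+2r)i+[0,b)^d$ a block. The number $n$ of
blocks satisfies $nb^d\sim\la$. Write $\bar X^{k,\pm}_\la=S+S'$, where $S$ is
the centered contribution of the blocks and $S'$ that of the rest of $Q_\la$.

The variable $S$ is a sum of $n$ independent copies of $b^{d/2}\eta$, where
$\eta:=b^{-d/2}\bar X^{k,\pm}([0,b)^d)$. By \eqref{gauss},
$\E e^{|\eta|}\le2e^A$. Hence
$\log\E e^{s\eta}=\frac12s^2\E\eta^2+O(|s|^3)$ as $s\to0$, uniformly in $\la$.
By Lemma \ref{LV}, $\E\eta^2\to V(X)$. As $tb^{d/2}\to0$, we obtain for each
fixed $u\in\R$
\begin{equation}\label{S1}
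 \log\E e^{utS}=\la t^2\big(\tfrac12u^2V(X)+o(1)\big).
\end{equation}

\emph{The remainder.} The blocks are unions of cubes of the grid $r\Z^d$. At
most $(\la^{1/d}/r+2)^d$ grid cubes meet $Q_\la$, and $nb^d/r^d$ of them lie in
blocks. So the grid cuts the rest of $Q_\la$ into $o(\la/r^d)$ pieces $D_j$,
each with $n(D_j)\le r^d$.

On the torus, the $r$-neighborhood of a piece meets those of a bounded number of
other pieces, with a bound depending only on $d$. The contributions of the
pieces can therefore be split into $c'=c'(d)$ classes, each consisting of
independent variables. For fixed $u\in\R$ and large $\la$, H\"older's inequality
and \eqref{gauss} give
\begin{equation}\label{S2}
 0\le\log\E e^{utS'}\le\frac1{c'}\sum_jA(c'ut)^2r^d=o(\la t^2).
\end{equation}

Finally, let $u,u'>1$ be conjugate exponents. By H\"older's inequality,
\begin{align*}
 \log\E e^{t(S+S')}&\le\tfrac1u\log\E e^{utS}+\tfrac1{u'}\log\E e^{u'tS'},\\
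 \log\E e^{t(S+S')}&\ge u\log\E e^{tS/u}-\tfrac u{u'}\log\E e^{-u'tS'/u}.
\end{align*}
By \eqref{S1} and \eqref{S2}, all limit points of
$(\la t^2)^{-1}\log\E e^{t(S+S')}$ lie between $V(X)/(2u)$ and $uV(X)/2$. Let
$u\downarrow1$.
\end{proof}

\subsection{Proof of Propositions \ref{P1} and \ref{P2}}\label{secprop}
Define
$$X_{\hat\Phi}(D,\sigma):=\int_D\hat\Phi(\xi[\theta_x\sigma])\,dx,\qquad
 X_f(D,\sigma):=\sum_{x\in\sigma\cap D}f(\xi(x,\sigma)).$$
The corresponding variables $X_\la$ are
$\la\langle\hat\Phi,\Psi^\xi_\la\rangle$ and $\la\langle f,Z^\xi_\la\rangle$. We
check that both functionals are admissible.

Let $|f|\le a$. Define $X_f^{k,\pm}$ by replacing $f(\xi(x,\sigma))$ with
$\pm a$ whenever $R(x,\sigma)>2^k$. These functionals have range $2^k$ and are
monotone in $k$. By the Mecke formula we may take $p_k=2a\tau\Prob(R>2^k)$.

Let $|\hat\Phi|\le a$, and let $\hat\Phi$ be $\hat\FF_{B_\rho(0)}$-measurable,
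where $\rho\ge1$. If $2^{k-1}\ge\rho$, put
$$E_k:=\{\sigma:\ R(x,\sigma)\le2^{k-1}\text{ for all }
 x\in\sigma\cap B_\rho(0)\}.$$
For the finitely many other $k$ put $E_k:=\emptyset$. The events $E_k$ increase.
Let $\varphi^{k,\pm}(\sigma)$ equal $\hat\Phi(\xi[\sigma])$ on $E_k$ and $\pm a$
elsewhere. These functions depend only on $\sigma\cap B_{2^k}(0)$, and their
integrals are brackets for $X_{\hat\Phi}$. When $2^{k-1}\ge\rho$, the Mecke
formula allows us to take $p_k=2a\tau|B_\rho(0)|\,\Prob(R>2^{k-1})$. Otherwise
we take $p_k=2a$.

In both cases \eqref{sum} follows from {\bf (M)}, and the data depend on the
test function only through $a$ and $\rho$.

Let $X$ be either functional. Apply Lemma \ref{Llim} to $sX$, $s\in\R$, with
$t=\la^{-1/2}$. It shows that the moment generating function of
$\la^{-1/2}(X_\la-\la\mu)$ converges everywhere to that of the centered normal
law with variance $V(X)$. The moments then converge too, so
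$$\E X_\la=\la\mu+o(\la^{1/2}),\qquad\la^{-1}\Var X_\la\to V(X).$$
Thus $V[\hat\Phi]=V(X_{\hat\Phi})$ and $V_f=V(X_f)$. Next apply Lemma \ref{Llim}
with $t=\alpha_\la\la^{-1/2}$. Since $t(\E X_\la-\la\mu)=o(\alpha_\la)$, we
obtain (L) and (L$'$). The last assertions of the two propositions follow from
Lemma \ref{LV}(a). \qed

\section{Properties of the specific information}\label{secinfo}
It remains to identify the rate function. For bounded, exponentially stabilizing
functionals the variational principle below appears in \cite[Section 5]{ES}. To
obtain it under {\bf (M)}, we first treat unlabelled configurations and then use
a density argument.

\subsection{Existence and the variational principle without labels}
For $\Phi\in B_{loc}(\Sigma)$, the field $x\mapsto\Phi(\theta_x\PP)$ is
stationary and has a finite range of dependence. Hence
\begin{equation}\label{Vloc}
\begin{split}
 V[\Phi]&=\int_{\R^d}\Cov\big(\Phi(\PP),\Phi(\theta_x\PP)\big)\,dx\\
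 &=\lim_{\la\to\infty}\frac1\la\Var\int_{Q_\la}\Phi(\theta_x\PP)\,dx .
\end{split}
\end{equation}

\begin{lemma}\label{Linfo}
For $\Theta\in\MM_0(\Sigma)$, the limit in \eqref{info} exists in $[0,\infty]$
and equals
$$I^*(\Theta):=\sup_{\Phi\in B_{loc}(\Sigma)}
 \big(\langle\Phi,\Theta\rangle-\tfrac12V[\Phi]\big).$$
\end{lemma}

\begin{proof}
We start from the finite volume formula of \cite[Lemma 2]{ES},
\begin{equation}\label{finvol}
 I_\la(\Theta)=\sup_F\big(\langle F,\Theta\rangle-\tfrac12\Var F(\PP)\big),
\end{equation}
where $F$ ranges over the bounded $\FF_{Q_\la}$-measurable functions. For the
inequality ``$\ge$'', center $F$ and use
$F\rho_\la\le\frac12F^2+\frac12\rho_\la^2$. For ``$\le$'', take for $F$
truncations of $\rho_\la$, or multiples of the indicator of a $\Pi$-null set if
there is no density.

Given $\Phi\in B_{loc}(\Sigma)$, choose $\la'\sim\la$ such that
$F:=\int_{Q_{\la'}}\Phi\circ\theta_x\,dx$ is $\FF_{Q_\la}$-measurable. By
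translation invariance, $\langle F,\Theta\rangle=\la'\langle\Phi,\Theta\rangle$.
So \eqref{Vloc} and \eqref{finvol} give
$\liminf\la^{-1}I_\la(\Theta)\ge I^*(\Theta)$.

Conversely, let $F$ be bounded and $\FF_{Q_\la}$-measurable, and put
$\ell:=\la^{1/d}$. Then
$$\int_{[0,n\ell)^d}F(\theta_x\PP)\,dx
 =\int_{[0,\ell)^d}\ \sum_{i\in\{0,\dots,n-1\}^d}
 F(\theta_{y+\ell i}\PP)\,dy .$$
For each $y$ the summands are i.i.d. By Minkowski's inequality, the variance of
the left side is at most $\la^2n^d\Var F(\PP)$. Hence $V[F]\le\la\Var F(\PP)$.
Taking $\Phi=F/\la$ we find
$$I^*(\Theta)\ge\la^{-1}\big(\langle F,\Theta\rangle-\tfrac12\Var F(\PP)\big).$$
By \eqref{finvol}, $I^*(\Theta)\ge\la^{-1}I_\la(\Theta)$ for every $\la$.
\end{proof}

\subsection{The variational principle with labels}

\begin{theorem}\label{T4}
Assume {\bf (M)}, and let $J$ be given by \eqref{legendre} with
$\mathcal W=B_{loc}(\hat\Sigma)$ and $V=V[\,\cdot\,]$. Then
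$\{J<\infty\}\subseteq\MM_0(\hat\Sigma)$. Formula \eqref{push} defines a
bijection from $\{\Theta\in\MM_0(\Sigma):I(\Theta|\Pi)<\infty\}$ onto
$\{J<\infty\}$, and $J(\xi[\Theta])=I(\Theta|\Pi)$.
\end{theorem}

\begin{proof}
The radius of stabilization of $\xi_r$ is at most that of $\xi$. The events
$E_k$ of Section \ref{secprop} therefore also provide brackets for
$X_{\hat\Phi_r}$, with data independent of $r$. Almost surely all points of
$\PP$ have a finite radius, so $X_{\hat\Phi_r}(C_0)\to X_{\hat\Phi}(C_0)$ almost
surely. By Lemma \ref{LV}(a),
\begin{equation}\label{dense}
 \lim_{r\to\infty}V[\hat\Phi-\hat\Phi_r]=0 .
\end{equation}
Thus $B_{loc}(\Sigma)$ is dense in $B_{loc}(\hat\Sigma)$ for the seminorm
$\sqrt V$.

Let $J(\hat\Theta)<\infty$. By \eqref{dual} and the last assertion of
Proposition \ref{P1}, $\hat\Theta$ is continuous under bounded pointwise
convergence of $\hat\FF_D$-measurable functions, for each bounded $D$. As in the
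proof of Theorem \ref{T2}, it is therefore given on $\hat\FF_D$ by a finite
signed measure. Its total mass is zero, because $V[1]=0$. By \eqref{Vloc},
$V[\Phi-\Phi\circ\theta_y]=0$ for $\Phi\in B_{loc}(\Sigma)$ and $y\in\R^d$. By
\eqref{dense}, the same holds for all $\hat\Phi\in B_{loc}(\hat\Sigma)$. So
\eqref{dual} shows that $\hat\Theta$ is translation invariant. Hence
$\hat\Theta\in\MM_0(\hat\Sigma)$, and its restriction to $B_{loc}(\Sigma)$ lies
in $\MM_0(\Sigma)$.

By \eqref{dual}, $(2J(\hat\Theta))^{1/2}$ is the norm of the linear form
$\hat\Theta$ with respect to $\sqrt V$. By Lemma \ref{Linfo},
$(2I(\Theta|\Pi))^{1/2}$ is the corresponding norm of $\Theta$ on the subspace
$B_{loc}(\Sigma)$. A bounded linear form on a dense subspace has exactly one
bounded extension, and the extension has the same norm. By \eqref{dense}, the
extension of $\Theta$ is given by \eqref{push}. This proves the remaining
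assertions.
\end{proof}

\end{document}
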